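\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remarkk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\qed}{\hspace*{\fill}$\square$\bigskip}

\title{Metric Entropy and Stability of Brenier Maps on Wiener Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

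\begin{document}
\maketitle

\noindent
{\bf Abstract:}
{\small Let $H$ be a separable Hilbert space and let $T_\mu$ be the Brenier
map which carries the white noise over $H$ to a probability $\mu$ on $H$.
Suppose that $\mu$ is carried by a bounded, closed, convex set $K$ with
covering numbers $N(K,\delta)$, and that $W_2(\mu,\nu)\le\eps$. We prove
that the largest possible weak $L^2$ norm of $T_\mu-T_\nu$ is, up to
universal constants,
$$
\eps+\sup_{\delta>0}\min\Big\{\delta,\
\big(\eps\,\delta^2\sqrt{\log N(K,\delta)}\,\big)^{1/3}\Big\}\,.
$$
For $\theta<1/3$, H\"older stability of order $\theta$ holds in $L^2$ if
and only if $\log N(K,\delta)=O(\delta^{2-2/\theta})$. We also obtain
estimates for the optimal maps from any nondegenerate Gaussian measure on a
Hilbert space, and we determine the optimal power of the dimension for the
standard Gaussian measure of $\R^d$, a question of S.~Wang and X.~Wang. No
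regularity of the targets or of the maps is assumed.}

\section{Introduction}

In 1991 Brenier \cite{Bre} showed that an absolutely continuous probability
$\rho$ on $\R^d$ is carried optimally to any other probability $\mu$, both
with finite second moment, by the gradient $T_\mu$ of a convex function. He
also showed that $T_\mu\in L^2(\rho)$ depends continuously on $\mu$. Since
in practice $\mu$ is known only approximately, one wants a rate, that is, an
inequality
\begin{equation}
\label{holder}
\|T_\mu-T_\nu\|_{L^2(\rho)}\le C\,W_2(\mu,\nu)^\theta\,,
\end{equation}
where $W_2$ is the Wasserstein distance. An argument of Ambrosio, reported
in \cite{Gig}, gives $\theta=1/2$ when $T_\mu$ is Lipschitz. For arbitrary
targets in a compact set, Berman \cite{Ber} obtained an exponent depending
on $d$. Exponents independent of $d$ were then found in
\cite{MDC,D-M,L-Me}. The optimal value $\theta=1/3$ was established for
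uniform measures on convex bodies in \cite{OAI}, and for log-concave
sources, under successively weaker hypotheses, in \cite{L-Ma,Ruan,WW2}.

In all these results for arbitrary targets the constant depends on the
dimension. S.~Wang and X.~Wang \cite[Proposition 5]{WW1} showed that this
is unavoidable, even for the standard Gaussian source and targets in the
unit ball. For $\theta=1/4$ they placed the best constant between $d^{1/8}$
and $d^{1/4}$, found a similar gap for targets with a bounded moment, and
left the optimal power open. In infinite dimension, optimal maps are known
to exist on Hilbert spaces \cite{C-M,AGS} and on the Wiener space
\cite{F-U}, and qualitative stability on Hilbert spaces is proved in
\cite{GHS}. To our knowledge no rate is known there without regularity
assumptions.

In this paper we solve the stability problem for the white noise source.
The dimension is replaced by the metric entropy of the set $K$ which carries
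the target. If $K$ is convex and $\log N(K,\delta)\asymp\delta^{-a}$ with
$a\neq4$, the optimal exponent in (\ref{holder}) is
$$
\theta=\min\Big\{\frac13\,,\ \frac{2}{2+a}\Big\}\,.
$$
Thus the finite dimensional exponent survives as long as $a<4$. This goes
well past the value $a=2$, beyond which the white noise is unbounded on $K$
and the correlation $\int\ip{x}{T_\mu(x)}\,d\rho$ need not be finite. The
existing proofs pass from potentials to maps through quantities such as the
total variation of the density of $\rho$, which are infinite in our setting.

Section \ref{prelim} fixes the notation. Section \ref{ineq} contains the
main tool, an inequality which says that two convex functions are rarely
close at a point where their gradients are $3\delta$ apart. The bound
involves only the Gaussian width of a $\delta$-net of the gradients, so
whatever happens below the scale $\delta$ costs nothing. The proof adapts
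the contact set method of Aleksandrov, Bakelman and Pucci, in the form with
sliding paraboloids used in \cite{Cab,Sav}. We restrict the paraboloid to a
finite set. The contact map is then a piecewise translation, to which the
Cameron--Martin formula applies. Related estimates are the finite
dimensional bounds on the near-singular set of a convex function in
\cite{CDM}, and the anti-concentration inequalities for maxima of finitely
many Gaussian variables in \cite{Naz,CCK,BFS}. The same section recalls the
Lipschitz stability of the potentials, due to Letrouit and Manole
\cite{L-Ma} and to Ruan \cite{Ruan}.

In Section \ref{upper} we define $T_\mu$ as an $L^2$ limit of finite
dimensional Brenier maps, the procedure used by Feyel and \"Ust\"unel
\cite{F-U} for the Cameron--Martin cost, and we prove the upper bounds.
Section \ref{lower} constructs unstable pairs of targets. It combines two
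known devices: the three-atom example of \cite{OAI}, and the use of
exponentially many separated atoms as in \cite{WW1}. We insert a thin cell
along every interface of a Gaussian maximum, and we need a lower bound for
the probability of a near tie.

Section \ref{white} shows that the two kinds of bounds match for every
convex set. Theorem \ref{main} is the formula of the abstract, and Corollary
\ref{holder-cor} characterizes the sets on which (\ref{holder}) holds. The
formula is exact for the weak $L^2$ norm. For the $L^2$ norm our upper bound
has a logarithmic factor, which cannot be removed in general.

Finally, Section \ref{appl} treats the two classical settings. In $\R^d$ we
answer both parts of the question of \cite{WW1}: their lower bounds are the
right ones. For two targets in a ball, the upper bound can also be obtained
by combining \cite{L-Ma} with the interpolation inequality of \cite{Ruan}.
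For Gaussian measures on a Hilbert space we compute the optimal exponent on
ellipsoids.

\section{Preliminaries and notations}
\label{prelim}

We take $H=\ell^2$, with norm $|\cdot|$ and basis $(e_k)$. Let $H_n$ be the
span of $e_1,\dots,e_n$, let $\pi_n$ be the projection onto it, and put
$H_0=\bigcup_nH_n$. The source is the measure
$$
\ga=\bigotimes_{k\ge1}N(0,\sigma_k^2)\quad\mbox{on }\R^\N\,,\qquad
0<\sigma_k\le1\,.
$$
Its marginal on $H_n$, also denoted by $\ga$, has covariance
$Q={\rm diag}(\sigma_k^2)$. We speak of the \emph{white noise case} if all
$\sigma_k$ equal $1$, and of the \emph{Hilbert case} if
$\sum\sigma_k^2<\infty$. In the latter case $\ga(H)=1$, and every
nondegenerate centered Gaussian measure on an infinite dimensional separable
Hilbert space has this form after a dilation. For $y\in H$ the series
$\ip xy=\sum x_ky_k$ converges $\ga$-almost surely.

We denote by $\calP_2(H)$ the set of probabilities on $H$ with finite second
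moment, with the distance $W_2$ associated to $|\cdot|$. The norm of
$L^2(\ga)$, scalar or $H$-valued, is $\|\cdot\|_2$, and
$$
\|F\|_{2,\infty}=\sup_{t>0}\,t\,\ga(|F|>t)^{1/2}\le\|F\|_2\,.
$$
Unless stated otherwise, $c$ and $C$ are positive universal constants which
may change from line to line.

The Cameron--Martin space $H_\ga\subset H$ is defined by the norm
$|a|_\ga^2=\sum a_k^2/\sigma_k^2$. The \emph{width} of a finite, nonempty
set $S\subset H_\ga$ is
$$
w(S)=\int\max_{a\in S}\sum_k\frac{a_kx_k}{\sigma_k^2}\ d\ga(x)\,.
$$
It is invariant under translations of $S$, and $w(\pi_nS)\le w(S)$ by
Jensen's inequality. By considering two points of $S$ we get
\begin{equation}
\label{diam}
|a-b|_\ga\le\sqrt{2\pi}\,w(S)\,,\qquad a,b\in S\,.
\end{equation}
We write $S^\delta=\{y\in H:\dist(y,S)<\delta\}$. For a nonempty bounded set
$K\subset H$ we put
$$
w_t(K)=\inf\{w(S):\ S\subset H_\ga\mbox{ finite},\ K\subset S^t\}
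\in[0,\infty]\,.
$$
This is a nonincreasing function of $t$. The covering number $N(K,t)$ is the
least number of open balls of radius $t$, centered in $K$, which cover $K$.
A set is \emph{$r$-separated} if its distinct points are at distance at
least $r$.

We use three standard Gaussian facts (cf.\ \cite{L-T} for the last two). The
first is the Poincar\'e inequality $\Var_\ga f\le\|\nabla f\|_2^2$. The
second is that the expected maximum of $N$ centered Gaussian variables of
variance at most $r^2$ is at most $r\sqrt{2\log N}$. The third is Sudakov's
inequality: in the white noise case, $w(S)\ge c\,r\sqrt{\log|S|}$ for every
finite $r$-separated set $S$.

A function $u(x)=\max_{i\le N}(\ip x{y_i}-\psi_i)$ with slopes $y_i\in H_0$
is called \emph{polyhedral}. By \cite{Bre,Mc}, every finitely supported
probability on $H_0$ is the law of $\nabla u$ for a polyhedral $u$, unique
up to an additive constant. Let $\calM$ be the closure in $L^2(\ga;H)$ of
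the gradients of the polyhedral functions. If $\nabla u_n\to T\in\calM$ and
the $u_n$ are centered, the Poincar\'e inequality shows that $u_n$ converges
in $L^2(\ga)$ to a limit which depends only on $T$. We call it the
\emph{potential} of $T$. If the slopes $y_i$ are distinct elements of $H$,
the maximizing slope is almost surely unique, and it defines an element of
$\calM$, as one sees by replacing $y_i$ with $\pi_ny_i$.

Finally, $p$ is an \emph{$\eta$-subgradient} of a convex function $U$ at $x$
if $U(x+h)\ge U(x)+\ip ph-\eta$ for all $h$.

\section{Some inequalities for convex functions}
\label{ineq}

\begin{lemma}
\label{contact}
Let $U:H_n\to\R$ be convex, let $S\subset H_n$ be finite and nonempty, and
let $s>0$. There is a Borel set $A\subset H_n$ with
$$
\ga(A^c)\le3s\,w(S)
$$
and with the following property. For each $x\in A$ there is a point $a\in S$
such that, for all $\eta\ge0$ and all $\eta$-subgradients $p$ of $U$ at $x$,
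\begin{equation}
\label{near}
|p-a|^2\le\dist(p,S)^2+\frac{2\eta}{s}\,.
\end{equation}
\end{lemma}
\proof
Replacing $S$ by $S-b$ and $U$ by $U-\ip b\cdot$, we may assume that
$0\in S$. Write $S=\{a_1,\dots,a_N\}$. For $z\in H_n$, let $i(z)$ be the
smallest index which maximizes $U(z+sa_i)-\frac s2|a_i|^2$. Put
$$
\tau(z)=z+sa_{i(z)}\,,\qquad A=\tau(H_n)\,.
$$
If $x=\tau(z)$ and $i=i(z)$, then
\begin{equation}
\label{touch}
U\big(x+s(a_j-a_i)\big)\le U(x)+\frac s2\big(|a_j|^2-|a_i|^2\big)
\quad\mbox{for all }j\,,
\end{equation}
with strict inequality for $j<i$. If $p$ is an $\eta$-subgradient at $x$,
the left side is at least $U(x)+s\ip p{a_j-a_i}-\eta$. Hence
$|p-a_i|^2-|p-a_j|^2\le2\eta/s$ for all $j$, which is (\ref{near}) with
$a=a_i$.

The map $\tau$ is injective. Indeed, suppose that $\tau(z)=\tau(z')=x$ with
$i=i(z)>j=i(z')$, and put $h=s(a_j-a_i)$. Adding (\ref{touch}) to the same
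inequality with $i$ and $j$ exchanged, we get $U(x+h)+U(x-h)<2U(x)$. This
contradicts convexity.

Thus $A$ is the disjoint union of the Borel sets $\{z:i(z)=j\}+sa_j$. The
Cameron--Martin formula, the inequality $e^y\ge1+y$ and (\ref{diam}) give
\begin{align*}
\ga(A)&=\int\exp\Big(-s\ip{Q^{-1}a_{i(z)}}z
-\frac{s^2}2|a_{i(z)}|_\ga^2\Big)\,d\ga(z)\\
&\ge1-s\,w(S)-\pi s^2w(S)^2\,.
\end{align*}
This proves the claim if $s\,w(S)\le1/3$. Otherwise there is nothing to
prove.
\qed

We apply the lemma to the maximum of two convex functions.

\begin{proposition}
\label{transv}
Let $u,v:H_n\to\R$ be convex and let $S\subset H_\ga$ be finite and
nonempty. For all $\delta,\eta>0$,
$$
\ga\Big(|u-v|<\eta,\ \ \nabla u\in S^\delta,\ \ \nabla v\in S^\delta,\ \
|\nabla u-\nabla v|>3\delta\Big)\le\frac{2\eta\,w(S)}{\delta^2}\,.
$$
\end{proposition}
\proof
Since $\dist(p,\pi_nS)\le\dist(p,S)$ for $p\in H_n$, and
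$w(\pi_nS)\le w(S)$, we may assume that $S\subset H_n$. Let $A$ be the set
given by Lemma \ref{contact} for $U=\max(u,v)$ and $s=2\eta/(3\delta^2)$.
Then $\ga(A^c)\le2\eta\,w(S)/\delta^2$.

Let $x\in A$ be a point of differentiability of $u$ and $v$ at which the
first three conditions hold. Suppose for instance that $u(x)\ge v(x)$. Then
$\nabla u(x)$ is a $0$-subgradient and $\nabla v(x)$ is an
$\eta$-subgradient of $U$ at $x$. By (\ref{near}), there is a point $a$ with
$|\nabla u(x)-a|<\delta$ and $|\nabla v(x)-a|<2\delta$. Hence the fourth
condition fails at $x$.
\qed

The next inequality is a special case of \cite[Theorem 1.1]{L-Ma}; see also
\cite{Ruan}. We include a proof for completeness. It uses finitely supported
targets, as do \cite{OAI,Ruan}, and it smooths the maximum so that every
function involved is differentiable.

\begin{proposition}
\label{potential}
Let $u,v$ be centered polyhedral functions whose gradients have laws
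$\mu,\nu$. Then $\|u-v\|_2\le W_2(\mu,\nu)$.
\end{proposition}
\proof
We work in a space $H_n$ which contains all the slopes. Let
$\sum_{i\le N}m_i\delta_{(y_i,\,y_i+\xi_i)}$, with $m_i>0$, be an optimal
coupling of $\mu$ and $\nu$. For $\beta\ge1$, $t\in[0,1]$ and
$\psi\in\R^N$, define
\begin{align*}
\phi(x)&=\beta^{-1}\log\sum_i\exp\beta\big(\ip x{y_i+t\xi_i}-\psi_i\big)\,,\\
p_i(x)&=\exp\beta\big(\ip x{y_i+t\xi_i}-\psi_i-\phi(x)\big)\,,
\end{align*}
and $J(\psi)=\int\phi\,d\ga+\sum m_i\psi_i$. The function $J$ is unchanged
when a constant is added to all the $\psi_i$, and
\begin{equation}
\label{coercive}
J(\psi)\ge\sum_im_i(\psi_i-\min\psi)\,.
\end{equation}
Its Hessian $\beta\int({\rm diag}\,p-p\otimes p)\,d\ga$ is positive definite
on the vectors of sum zero. Hence $J$ has a minimizer, unique up to a
constant, which is characterized by $\int p_i\,d\ga=m_i$ for all $i$. We fix
the constant by requiring $\int\phi\,d\ga=0$. By the implicit function
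theorem the minimizer is smooth in $t$. We write $\phi_t$ for the
corresponding function and use a dot for the derivative in $t$. We claim
that
\begin{equation}
\label{speed}
\|\dot\phi_t\|_2^2\le\sum_im_i|\xi_i|^2=W_2(\mu,\nu)^2\,.
\end{equation}

Fix $t$. Let $(X,I)$ have law $p_i(x)\ga(dx)$, and put
$\ell_i(x)=\ip x{\xi_i}-\dot\psi_i$ and $\ell=\ell_I(X)$. Then
$E[\ell\,|X]=\dot\phi_t(X)$, so $E\ell=0$. Differentiating
$\int p_i\,d\ga=m_i$ in $t$ gives
\begin{equation}
\label{orth}
E[\ell-\dot\phi_t(X)\,|\,I]=0\,.
\end{equation}
Let $c_i$ and $v_i$ be the mean and the variance of $\ell$ given $I=i$, and
put $V=\sum m_ic_i^2$.

Now replace $\psi$ by $\psi+sg$, with $g\in\R^N$, and let $p_i^s$ be the new
weights. Put
$$
m_i(s)=\int p_i^s\,d\ga\,,\qquad
b_i(s)=\frac1{m_i(s)}\int\ip x{\xi_i}\,p_i^s(x)\,d\ga(x)\,.
$$
Primes will denote derivatives at $s=0$. The vector $(m_i')$ equals
$-({\rm Hess}\,J)g$, and $\sum m_ic_i=0$. We can therefore choose $g$ so
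that $m_i'=m_ic_i$ for all $i$. By (\ref{orth}),
\begin{align*}
V+\sum_im_ib_i'&=\Big(\sum_i\int\ell_i\,p_i^s\,d\ga\Big)'
=-\beta E\big[\ell\,(g_I-E[g_I|X])\big]\\
&=-\beta E\big[(\ell-\dot\phi_t(X))\,g_I\big]=0\,.
\end{align*}
The function $\log p_i^s(x)$ is concave in $(s,x)$. By Pr\'ekopa's theorem
\cite{Pre}, the function
$$
\log\int p_i^s(x+\la Q\xi_i)\,d\ga(x)
=\log\int p_i^s(x)\,e^{\la\ip x{\xi_i}}d\ga(x)
-\frac{\la^2}2\ip{Q\xi_i}{\xi_i}
$$
is concave in $(s,\la)$. Put $\alpha_i=-(\log m_i)''$. Since the Hessian at
the origin is nonpositive and $Q\le I$, we have
$$
\alpha_i\ge0\,,\qquad v_i\le|\xi_i|^2\,,\qquad
(b_i')^2\le\alpha_i\big(|\xi_i|^2-v_i\big)\,.
$$
Moreover $\sum m_i(s)=1$, whence $\sum m_i\alpha_i=\sum(m_i')^2/m_i=V$. The
Cauchy--Schwarz inequality now yields
$V\le V^{1/2}\big(\sum m_i(|\xi_i|^2-v_i)\big)^{1/2}$. Consequently
$$
\|\dot\phi_t\|_2^2\le E\ell^2=V+\sum_im_iv_i\le\sum_im_i|\xi_i|^2\,,
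$$
which is (\ref{speed}). It follows that
$\|\phi_1-\phi_0\|_2\le W_2(\mu,\nu)$.

It remains to let $\beta\to\infty$. At $t=0$, the function $\phi$ is within
$\beta^{-1}\log N$ of $\max_i(\ip x{y_i}-\psi_i)$. By (\ref{coercive}), the
minimizers converge along a subsequence, modulo constants, to a minimizer of
the functional $J$ defined with this maximum in place of $\phi$. Vary
together all the $\psi_i$ for which $y_i$ equals a given $y$. The first
order condition says that the gradient of the maximum equals $y$ with
probability $\mu(\{y\})$. By uniqueness, $\phi_0\to u$ in $L^2(\ga)$ along
the subsequence. Likewise $\phi_1\to v$ along a further subsequence.
\qed

\section{Construction and stability of the transport map}
\label{upper}

We begin with an estimate at a single scale.

\begin{theorem}
\label{one-scale}
Let $T,T'\in\calM$ have potentials $u,u'$ and laws $\mu,\nu$. Let
$S\subset H_\ga$ be finite and nonempty, and let $\delta>0$. For every
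measurable set
$E\subset\{T\in S^\delta,\ T'\in S^\delta,\ |T-T'|>3\delta\}$,
\begin{equation}
\label{local}
\ga(E)\le3\left(\frac{w(S)\,\|1_E(u-u')\|_2}{\delta^2}\right)^{2/3}.
\end{equation}
Moreover $\|u-u'\|_2\le W_2(\mu,\nu)$, and therefore
\begin{equation}
\label{prob}
\ga(|T-T'|>3\delta)\le3\left(\frac{w(S)\,W_2(\mu,\nu)}{\delta^2}\right)^{2/3}
+\mu(H\setminus S^\delta)+\nu(H\setminus S^\delta)\,.
\end{equation}
\end{theorem}
\proof
Approximate $u$ and $u'$ by centered polyhedral functions which converge,
together with their gradients, in $L^2$ and almost surely. Proposition
\ref{potential} passes to the limit. So does Proposition \ref{transv}, by
Fatou's lemma, since the event in it is defined by open conditions. As in
the interpolation inequalities of \cite{Ruan,WW2}, we split according to the
size of $u-u'$. For all $\eta>0$,
$$
\ga(E)\le\frac{2\eta\,w(S)}{\delta^2}+\frac{\|1_E(u-u')\|_2^2}{\eta^2}\,.
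$$
The infimum over $\eta$ is the right side of (\ref{local}).
\qed

\begin{proposition}
\label{existence}
Each $\mu\in\calP_2(H)$ is the law of exactly one element $T_\mu$ of
$\calM$, and the map $\mu\mapsto T_\mu$ is continuous. If $\mu(H_d)=1$, then
$T_\mu$ is the Brenier map from the marginal of $\ga$ on $H_d$ to $\mu$. In
the Hilbert case, $T_\mu$ is the optimal map from $\ga$ to $\mu$ for the
cost $|x-y|^2$.
\end{proposition}
\proof
Let $T_n\in\calM$ have laws $\mu_n$ which converge to $\mu$ for $W_2$. Given
$\delta,\kappa>0$, choose a finite set $S\subset H_0$ with
$\mu(H\setminus S^\delta)<\kappa$. The set $H\setminus S^\delta$ is closed,
so the same inequality holds for $\mu_n$ when $n$ is large. By (\ref{prob}),
$(T_n)$ is a Cauchy sequence in probability. The variables $|T_n|^2$ are
uniformly integrable, so $(T_n)$ converges in $L^2$. This gives uniqueness
and continuity. It also gives existence, because the finitely supported
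probabilities on $H_0$ are dense in $\calP_2(H)$.

In the Hilbert case, a polyhedral gradient $T_n$ is optimal, that is,
$\int|x-T_n|^2d\ga=W_2(\ga,\mu_n)^2$. This identity passes to the limit, and
the optimal map is unique by \cite[Theorem 6.2.10]{AGS}. The same argument
applies in $H_d$.
\qed

We call $T_\mu$ the Brenier map from $\ga$ to $\mu$ in all cases. Summing
(\ref{local}) over the scales gives the following bound.

\begin{theorem}
\label{strong}
Let $\mu,\nu\in\calP_2(H)$ with $W_2(\mu,\nu)\le\eps$, and let $K\subset H$
be nonempty and bounded. For every $\la>0$,
$$
\|T_\mu-T_\nu\|_2\le C\left[\eps+\la+\|\dist(\cdot,K)\|_{L^2(\mu)}
+\Big(\eps\int_\la^\infty w_t(K)\,dt\Big)^{1/3}\right].
$$
\end{theorem}
\proof
We may assume that the integral is finite. Let $f$ be the difference of the
two potentials, and put
$$
D=|T_\mu-T_\nu|\,,\qquad R=\max\{\dist(T_\mu,K),\dist(T_\nu,K)\}\,.
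$$
Since $\dist(\cdot,K)$ is $1$-Lipschitz,
$\|R\|_2\le2\|\dist(\cdot,K)\|_{L^2(\mu)}+\eps$. Let $t_k=2^k\la$, and
consider the disjoint events
$$
E_k=\{6t_k<D\le12t_k,\ R<t_k\}\,,\qquad k\ge1\,.
$$
Outside their union, $D\le12\max(\la,R)$.

If $K\subset S^{t_k}$, then $T_\mu$ and $T_\nu$ belong to $S^{2t_k}$ on
$E_k$. Apply (\ref{local}) with $\delta=2t_k$ and take the infimum over $S$.
With $m_k=\|1_{E_k}f\|_2$ we obtain
$$
\int_{E_k}D^2d\ga\le144\,t_k^2\,\ga(E_k)
\le C\big(m_k\,t_k\,w_{t_k}(K)\big)^{2/3}.
$$
We have $\sum m_k^2\le\eps^2$ and
$t_kw_{t_k}(K)\le2\int_{t_{k-1}}^{t_k}w_t(K)\,dt$. H\"older's inequality
with exponents $3$ and $3/2$ gives
$$
\sum_k\int_{E_k}D^2d\ga
\le C\,\eps^{2/3}\Big(\int_\la^\infty w_t(K)\,dt\Big)^{2/3},
$$
and the theorem follows.
\qed

\noindent
For a nonempty, bounded, closed set $K\subset H$ we define the modulus of
continuity
$$
\om_K(\eps)=\sup\big\{\|T_\mu-T_\nu\|_2:\ \mu(K)=1,\ \nu\in\calP_2(H),\
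W_2(\mu,\nu)\le\eps\big\}\,.
$$
We define $\om_K^*(\eps)$ in the same way with $\|\cdot\|_{2,\infty}$, so
that $\om^*_K\le\om_K$. Only the first target is constrained to lie in $K$.
If $K$ is compact, then $w_t(K)$ is finite for all $t>0$ and vanishes for
large $t$. Theorem \ref{strong} then gives an explicit bound for
$\om_K(\eps)$ which tends to zero with $\eps$, for every choice of
$(\sigma_k)$.

\section{Construction of unstable targets}
\label{lower}

For a finite set $S$ with at least two points, let $G_S(x)$ be the
difference between the largest and the second largest of the numbers
$\ip xa$, $a\in S$.

\begin{lemma}
\label{ties}
Let $X$ be a standard Gaussian vector of a Euclidean space. Let $S$ be an
$r$-separated set with $|S|\ge2$, contained in a closed ball of radius $2r$.
Then for all $t>0$,
$$
P\big(G_S(X)\le t\big)\ge c\,\min\Big\{1,\ \frac tr\sqrt{\log|S|}\Big\}\,.
$$
\end{lemma}
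\proof
By scaling and translation we may assume that $r=1$ and that the ball is
centered at $0$. Put
$$
M=\max_{a\in S}\ip Xa\,,\qquad w=EM\,,\qquad q=P(G_S(X)\le t)\,,\qquad
\tau=t/8\,.
$$
Then $w\ge(2\pi)^{-1/2}$ by (\ref{diam}), and $\Var M\le4$ by the Poincar\'e
inequality.

Suppose that $G_S(x)>t$, and let $a$ be the maximizer at $x$. For $b\ne a$
in $S$ we have $\ip{x-\tau a}{a-b}>t-8\tau=0$, so $a$ is still the unique
maximizer at $x-\tau a$. The piecewise translation $x\mapsto x-\tau a$ is
therefore injective on $\{G_S>t\}$. The Cameron--Martin formula gives
$$
1\ge E\big[1_{\{G_S>t\}}e^{\tau M-2\tau^2}\big]
\ge1-q+\tau E\big[1_{\{G_S>t\}}M\big]-2\tau^2\,.
$$
By the Cauchy--Schwarz inequality,
$E[1_{\{G_S>t\}}M]\ge(1-q)w-2\sqrt q$. This is at least $0.7\,w$ if
$q\le1/400$. If in addition $\tau\le w/10$, we get $q\ge\tau w/2$. Hence
$$
q\ge\min\{1/400,\ tw/16\}
$$
for $t\le4w/5$. At $t=4w/5$ the minimum equals $1/400$, so by monotonicity
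the inequality holds for all $t$. Sudakov's inequality completes the proof.
\qed

\begin{lemma}
\label{slab}
Let $S\subset H$ be finite and $r$-separated, with $|S|\ge2$. Let $e$ be a
unit vector orthogonal to $S$ such that, under $\ga$, the variable
$\xi=\ip xe$ is standard normal and independent of $(\ip xa)_{a\in S}$.
Assume that
$$
\ga(G_S\le t)\ge c_0\min\{1,Lt\}\qquad\mbox{for all }t>0\,,
$$
where $0<c_0\le1$ and $L>0$. Then for every $\eps>0$ there are finitely
supported probabilities $\mu$ and $\nu$, the first one carried by the convex
hull of $S$, such that $W_2(\mu,\nu)\le\eps$ and
$$
\|T_\mu-T_\nu\|_{2,\infty}\ge c\sqrt{c_0}\;r\min\{1,(L\eps)^{1/3}\}\,.
$$
\end{lemma}
\proof
Put $M_1=\max_{a\in S}\ip xa$ and
$$
M_2=\max_{a,b\in S,\ a\ne b}\Big\langle x,\frac{a+b}2\Big\rangle
=M_1-\frac{G_S}2\,.
$$
For $t>0$ consider the two functions $u_\pm=\max(M_1,M_2\pm t\xi)$. Their
gradients $T_\pm$ belong to $\calM$. Hence $T_\pm=T_{\nu_\pm}$, where
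$\nu_\pm$ is the law of $T_\pm$.

Let $a(x)$ and $b(x)$ be the points of $S$ which give the largest and the
second largest value, and let $B_\pm=\{G_S<\pm2t\xi\}$. Almost surely,
$$
T_\pm=\frac{a(x)+b(x)}2\pm te\quad\mbox{on }B_\pm\,,\qquad
T_\pm=a(x)\quad\mbox{outside }B_\pm\,.
$$
The events $B_+$ and $B_-$ are disjoint and have the same probability
$p=p(t)$. By the symmetry $\xi\mapsto-\xi$, the measures $\nu_+$ and $\nu_-$
have the same image $\mu$ under the orthogonal projection onto $e^\perp$.
This measure is carried by $S$ and the midpoints of pairs of points of $S$,
and $W_2(\mu,\nu_\pm)\le t\sqrt p$.

On $B_+\cup B_-$ we have $|T_+-T_-|\ge r/2$. Therefore, for $\nu$ equal to
one of $\nu_+$ and $\nu_-$, we have $\ga(|T_\mu-T_\nu|\ge r/4)\ge p$, and so
$\|T_\mu-T_\nu\|_{2,\infty}\ge r\sqrt p/4$. By independence,
\begin{equation}
\label{pt}
p(t)\ge\ga(\xi>1/2)\,\ga(G_S\le t)\ge0.3\,c_0\min\{1,Lt\}\,.
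\end{equation}
The function $t\sqrt{p(t)}$ is continuous and increases from $0$ to
$\infty$. Choose $t$ so that it equals $\eps$. Then (\ref{pt}) gives either
$p\ge0.3\,c_0$ or $p^{3/2}\ge0.3\,c_0L\eps$, and the lemma follows.
\qed

\section{The modulus of continuity in the white noise case}
\label{white}

In this section $\sigma_k=1$ for all $k$, and $K\subset H$ is a bounded,
closed, convex set with more than one point. We write
$$
h(\delta)=\sqrt{\log N(K,\delta)}\in[0,\infty]\,,\qquad
\Om_K(\eps)=\sup_{\delta>0}\min\Big\{\delta,\
\big(\eps\,\delta^2h(\delta)\big)^{1/3}\Big\}\,.
$$
Since $h(\delta)=0$ for $\delta>\diam K$, we have
$0<\Om_K(\eps)\le\diam K$.

\begin{theorem}
\label{main}
There are universal constants $c,C>0$ such that, for every $K$ as above and
every $\eps>0$,
\begin{equation}
\label{two-sided}
c\,\big(\eps+\Om_K(\eps)\big)\le\om_K^*(\eps)
\le C\big(\eps+\Om_K(\eps)\big)\,.
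\end{equation}
For the $L^2$ norm we have
\begin{equation}
\label{dudley}
\om_K(\eps)\le C\inf_{\la>0}\left[\eps+\la
+\Big(\eps\int_\la^\infty\delta\,h(\delta)\,d\delta\Big)^{1/3}\right],
\end{equation}
and in particular
\begin{equation}
\label{log}
\om_K^*(\eps)\le\om_K(\eps)\le C\left[\eps+\Om_K(\eps)
\Big(1+\log\frac{\diam K}{\Om_K(\eps)}\Big)^{1/3}\right].
\end{equation}
\end{theorem}
\proof
We first bound the widths by chaining. Suppose that $h(t)<\infty$, and let
$S_j\subset K$ be the set of centers of an optimal covering at radius
$2^jt$. Each point of $S_j$ is within $2^{j+1}t$ of a point of $S_{j+1}$, so
$$
w(S_j)\le w(S_{j+1})+2^{j+1}t\sqrt{2\log|S_j|}\,.
$$
For large $j$ the set $S_j$ is a single point, of width zero. Hence
\begin{equation}
\label{chain}
w_t(K)\le2\sqrt2\,\sum_{j\ge0}2^jt\,h(2^jt)\,.
\end{equation}
Integration gives
$\int_\la^\infty w_t(K)\,dt\le4\sqrt2\int_\la^\infty\delta\,h(\delta)\,d\delta$,
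so (\ref{dudley}) follows from Theorem \ref{strong}. Write
$\Om=\Om_K(\eps)$. By definition,
\begin{equation}
\label{above}
\eps\,\delta^2h(\delta)\le\Om^3\qquad\mbox{for all }\delta>\Om\,.
\end{equation}
Taking $\la=\Om$ in (\ref{dudley}) gives (\ref{log}).

We turn to the upper bound in (\ref{two-sided}). Let $\mu(K)=1$ and
$W_2(\mu,\nu)\le\eps$, and put $D=|T_\mu-T_\nu|$. For $t\le\Om$ we trivially
have $t^2\ga(D>6t)\le\Om^2$. For $t>\Om$, (\ref{chain}) and (\ref{above})
give $\eps\,t\,w_t(K)\le4\sqrt2\,\Om^3$. If $K\subset S^t$, then
$\mu(S^{2t})=1$ and $\nu(H\setminus S^{2t})\le\eps^2/t^2$. Applying
(\ref{prob}) with $\delta=2t$ and taking the infimum over $S$, we get
$$
t^2\,\ga(D>6t)\le3\big(\eps\,t\,w_t(K)/4\big)^{2/3}+\eps^2
\le C\Om^2+\eps^2\,.
$$
This proves the upper bound.

For the lower bound, two Dirac masses at distance $\eps$ show that
$\om_K^*(\eps)\ge\eps$. Next fix $\delta>0$ and a finite number $M$ with
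$0<M\le h(\delta)$. Let $P(r)$ be the supremum of the cardinalities of the
finite $r$-separated subsets of $K$ which lie in a closed ball of radius
$2r$. A maximal separated set is a net, so $N(K,r)\le P(r)\,N(K,2r)$. It
follows that
$$
M^2\le\sum_{j\ge0}\log P(2^j\delta)\,.
$$
Hence, for some $j\ge0$ and $r=2^j\delta$, there is an $r$-separated set
$S\subset K$, lying in a ball of radius $2r$, with
$\log|S|\ge2^{-j-1}M^2$. In particular $|S|\ge2$ and
$$
r^2\sqrt{\log|S|}\ge\delta^2M/\sqrt2\,.
$$
Let $e$ be any unit vector orthogonal to $S$. By Lemma \ref{ties}, we may
apply Lemma \ref{slab} with $L=r^{-1}\sqrt{\log|S|}$ and a universal $c_0$.
Since $K$ is convex, it carries the resulting measure $\mu$. Thus
$$
\om_K^*(\eps)\ge c\min\Big\{r,\big(\eps\,r^2\sqrt{\log|S|}\big)^{1/3}\Big\}
\ge c\min\big\{\delta,(\eps\,\delta^2M)^{1/3}\big\}\,.
$$
Taking the supremum over $M$ and $\delta$ completes the proof.
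\qed

\begin{corollary}
\label{holder-cor}
The following statements hold, all limits being taken as $\eps\to0$ or
$\delta\to0$.
\begin{enumerate}
\item[i)] $\om_K(\eps)\to0$ if and only if $K$ is compact.
\item[ii)] For $0<\theta<1/3$, we have $\om_K(\eps)=O(\eps^\theta)$ if and
only if $\log N(K,\delta)=O(\delta^{2-2/\theta})$.
\item[iii)] $\om_K^*(\eps)=O(\eps^{1/3})$ if and only if
$\log N(K,\delta)=O(\delta^{-4})$. If
$\int_0^\infty\delta\,h(\delta)\,d\delta<\infty$, then
$\om_K(\eps)=O(\eps^{1/3})$. Neither modulus is ever $o(\eps^{1/3})$.
\item[iv)] If $\log N(K,\delta)\asymp\delta^{-a}$ with $a>0$ and $a\ne4$,
then $\om_K(\eps)\asymp\eps^{\min\{1/3,\,2/(2+a)\}}$.
\end{enumerate}
\end{corollary}
\proof
If $K$ is compact, the integral in (\ref{dudley}) is finite for each $\la$,
so $\om_K(\eps)\to0$. Otherwise $h(\delta)=\infty$ for some $\delta$, and
$\Om_K(\eps)\ge\delta$ for all $\eps$. This proves i).

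Suppose that $\Om_K(\eps)\le A\eps^\theta$ for small $\eps$. Given a small
$\delta$, choose $\eps$ with $A\eps^\theta=\delta/2$. Then (\ref{above})
gives $h(\delta)\le\delta/\eps=O(\delta^{1-1/\theta})$. This proves the
necessity in ii) and iii).

If $h(\delta)=O(\delta^{-a/2})$ with $a>4$, take $\la=\eps^{2/(2+a)}$ in
(\ref{dudley}) to get $\om_K(\eps)=O(\eps^{2/(2+a)})$. If
$\int\delta\,h(\delta)\,d\delta$ is finite, let $\la\to0$. Finally,
$\Om_K(\eps)^3\le\eps\sup_\delta\delta^2h(\delta)$. These three bounds give
the sufficiency in ii) and iii), and the upper bound in iv). For the lower
bounds in iii) and iv), use in the definition of $\Om_K(\eps)$ a fixed small
$\delta$, and $\delta=\eps^{2/(2+a)}$.
\qed

\begin{remarkk}{\rm
Identify $H$ with $L^2([0,1]^m)$ and let $K$ be the unit ball of the Sobolev
space of order $s>0$. Its entropy exponent is $a=m/s$. The optimal H\"older
exponent is therefore $1/3$ for $s>m/4$, and $2s/(2s+m)$ for $s<m/4$.
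}\end{remarkk}

\section{Gaussian measures on Euclidean and Hilbert spaces}
\label{appl}

We first take for source the standard Gaussian measure of $\R^d=H_d$.

\begin{theorem}
\label{finite-dim}
Let $d\ge2$ and $\eps>0$.
\begin{enumerate}
\item[i)] The supremum of $\|T_\mu-T_\nu\|_2$, over all $\mu,\nu$ on the
closed unit ball with $W_2(\mu,\nu)\le\eps$, lies between
$c\min\{1,(\eps\sqrt d)^{1/3}\}$ and $C\min\{1,(\eps\sqrt d)^{1/3}\}$.
\item[ii)] Let $q>2$ and $\int|y|^qd\mu\le1$. For every
$\nu\in\calP_2(\R^d)$ with $W_2(\mu,\nu)\le\eps$,
$$
\|T_\mu-T_\nu\|_2\le C\Big(\eps
+\min\{1,\eps\sqrt d\}^{\frac{q-2}{3q-2}}\Big)\,.
$$
If $\mu$ is carried by the closed unit ball, the exponent may be replaced by
$1/3$.
\end{enumerate}
\end{theorem}
\proof
Let $K$ be the closed ball of radius $R$ of $H_d$, centered at $0$. Then
$w_t(K)\le R\sqrt d$ for all $t$, and $w_t(K)=0$ for $t>R$. Put
$z=\eps\sqrt d$. Letting $\la\to0$ in Theorem \ref{strong}, we get
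$$
\|T_\mu-T_\nu\|_2\le C\big[\eps+\|\dist(\cdot,K)\|_{L^2(\mu)}
+(R^2z)^{1/3}\big]\,.
$$
Suppose that $z\le1$. If $\mu$ is carried by the unit ball, take $R=1$.
Under the moment condition, the middle term is at most $R^{1-q/2}$, and we
take $R=z^{-2/(3q-2)}$. If $z>1$, we use the bound
$\|T_\mu-T_\nu\|_2\le2+\eps$, in which $\eps$ can be dropped when both
targets are in the unit ball. This proves ii) and the upper bound in i).

For the lower bound, let $S$ be a maximal $\frac14$-separated subset of the
ball of radius $\frac12$ of $H_{d-1}$. By comparison of volumes,
$|S|\ge2^{d-1}$. Apply Lemmas \ref{ties} and \ref{slab} with $e=e_d$ and
$L=\sqrt d$. By (\ref{pt}), the number $t$ chosen in Lemma \ref{slab} is at
most $1/2$ when $\eps$ is below a universal constant, and then $\nu$ is also
carried by the unit ball. Larger values of $\eps$ follow by monotonicity.
\qed

\begin{remarkk}{\rm
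Theorem \ref{finite-dim} shows that the best constant $C_d$ in
$$
\|T_\mu-T_\nu\|_2\le C_d\big(W_2(\mu,\nu)+W_2(\mu,\nu)^\theta\big)
$$
is of order $d^{\theta/2}$. This holds for $0<\theta\le1/3$ when $\mu$ is
carried by the unit ball, and for $0<\theta\le(q-2)/(3q-2)$ under the moment
condition. The lower bound is part i) with $\eps=d^{-1/2}$. The two cases
left open after Proposition 5 of \cite{WW1} are $\theta=1/4$ and
$\theta=(q-2)/(4q-2)$, and both are covered.
}\end{remarkk}

\begin{remarkk}{\rm
The logarithm in (\ref{log}) cannot be removed. Split $H$ into orthogonal
coordinate blocks of dimensions $16^k$, $k\ge1$, and let $K$ be the product
of their balls of radii $2^{-k}$. Given $n$, cover the $k$-th ball at radius
$2^{k-2n}$ for $k\le n$, and replace the others by $\{0\}$. This shows that
$\log N(K,C2^{-n})\le C16^n$, hence $\Om_K(\eps)\asymp\eps^{1/3}$ as
$\eps\to0$.

Now let $n$ be the largest integer with $8^{-n}\ge\eps$. By Theorem
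\ref{finite-dim} and scaling, each of the first $n$ balls carries two
measures at distance at most $\eps/\sqrt n$ whose Brenier maps are at
distance at least $c(\eps/\sqrt n)^{1/3}$. The Brenier map to a product
measure is the product of the Brenier maps. Taking products, we obtain
$\om_K(\eps)\ge c(\eps n)^{1/3}\asymp(\eps\log(1/\eps))^{1/3}$, which
matches (\ref{log}).
}\end{remarkk}

In the last theorem, when $b>1/2$, the measure $\ga$ lives on $H$ and
$T_\mu$ is the usual optimal map for the quadratic cost.

\begin{theorem}
\label{ellipsoid}
Let $\sigma_k=k^{-b}$ with $b\ge0$, and let
$K=\{y:\sum k^{2s}y_k^2\le1\}$ with $s>0$ and $4s\ne2b+1$. Then, for
$0<\eps\le1$,
$$
\om_K(\eps)\asymp\eps^\theta\,,\qquad
\theta=\min\Big\{\frac13\,,\ \frac{2s}{2s+2b+1}\Big\}\,,
$$
with constants depending only on $b$ and $s$.
\end{theorem}
\proof
In this proof the constants depend on $b$ and $s$. Put $\kappa=b+1/2$. We
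have $w_t(K)=0$ for $t>1$. For $t\le1$, let $m=\lceil(2/t)^{1/s}\rceil$ and
let $S\subset\pi_mK$ be a finite $t/2$-net of $\pi_mK$. Since
$|y-\pi_my|<t/2$ on $K$, we have $K\subset S^t$. By the Cauchy--Schwarz
inequality,
$$
w_t(K)\le w(S)\le\Big(\sum_{k\le m}k^{2b-2s}\Big)^{1/2}.
$$
The right side is at most $Ct^{1-\kappa/s}$ if $s<\kappa$, and at most
$C\sqrt{\log(2/t)}$ otherwise. If $s>\kappa/2$, then $w_t(K)$ is integrable
and we let $\la\to0$ in Theorem \ref{strong}. If $s<\kappa/2$, we take
$\la=\eps^{s/(s+\kappa)}$. This gives the upper bound.

For the lower bound, fix $m\ge1$ and let $F$ be the span of
$e_{m+1},\dots,e_{2m}$. Put $r'=\frac12(2m)^{-s-b}$. Let $S'$ be a maximal
$r'$-separated subset of the ball of radius $2r'$ of $F$, so that
$|S'|\ge2^m$. Define
$$
S=\big\{(k^ba_k)_k:\ a\in S'\big\}\,.
$$
This set is $cm^{-s}$-separated. It lies in the ball of radius $(2m)^{-s}$
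of $F$, hence in $K$. Under $\ga$ the variables $k^bx_k$ are independent and
standard normal, so Lemma \ref{ties} applied to $S'$ gives
$\ga(G_S\le t)\ge c\min\{1,m^{s+\kappa}t\}$. Lemma \ref{slab} with $e=e_1$
now yields
$$
\om_K(\eps)\ge c\,m^{-s}\min\big\{1,(\eps\,m^{s+\kappa})^{1/3}\big\}\,.
$$
The choices $m=1$ and $m=\lceil\eps^{-1/(s+\kappa)}\rceil$ give the two
exponents.
\qed

\end{document}
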